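# Exact asymptotic phase diagram for quantum oscillations in confined and degenerate Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the total occupancy variance of a degenerate ideal Fermi gas in a box follows its continuum value at almost all Fermi levels. The half-vicinity model places the boundary of this stationary regime at $\alpha\sqrt\Lambda=\text{const}$, where $\alpha$ measures confinement and $\Lambda$ degeneracy. We prove that this is the correct scale only in one dimension. In two dimensions we obtain a necessary and sufficient condition for all rectangles of bounded aspect ratio. For small $\alpha$ the oscillatory regime consists of tongues attached to the rational values of the squared aspect ratio. Across their edges, the ratio of the exact to the continuum value follows the Gaussian distribution function of one explicit variable. For the square the boundary lies at $\alpha\approx(\ln\Lambda)^{-(\ln2)/2}$. In three and more dimensions we obtain a necessary and sufficient condition at bounded $\alpha$, and the limiting oscillation amplitude of the cube. Entropy and heat capacity obey the same limit laws.

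## I. INTRODUCTION

The entropy and heat capacity of a degenerate Fermi gas are carried by the states within a few $k_BT$ of the Fermi level. In a small domain these states are sparse or unevenly spaced, and both quantities oscillate with size and density. It is therefore important to know where the continuum formulas can be trusted.

Aydin and Sisman [1] studied this question through the total occupancy variance (TOV). Their half-vicinity model (HVM) keeps the states in a shell of thickness $\delta_{\tilde\varepsilon}\propto\alpha\sqrt\Lambda$ around the Fermi level. Balancing the shell against the remaining states, they proposed the phase boundary $\delta_{\tilde\varepsilon}=2\ln3$ in every dimension. This balance does not estimate the size of the oscillations.

Periodic-orbit theory describes their mean square semiclassically [2,3], and the Berry–Tabor conjecture predicts Poisson level statistics for generic boxes [4]. Eskin, Margulis and Mozes proved Poisson pair correlation for a fixed rectangle of Diophantine shape [5]. Lindenstrauss, Mohammadi and Wang made this effective [6], and Kim, Marklof and Welsh treated Diophantine boxes in three dimensions [7]. Second moments, however, cannot locate the boundary for all shapes. In the square they are dominated by rare levels of high multiplicity [8], and they diverge in part of the stationary regime.

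Related effects are known in number theory. Green and Soundararajan found a Gaussian transition at the scale $(\ln X)^{\ln2}$ when covering integers by binary quadratic forms [9]; see also [10]. Sun found a Gaussian profile for divisor functions in almost all short intervals [11]. The square-box case of our result is the analogue of Sun's theorem, and the idea of cutting off the number of prime factors comes from these works. The spectrum of a general rectangle has no multiplicative structure. To our knowledge, no law covering all shapes has been given.

In this article we derive such a law, with no Diophantine hypothesis. Section II defines the regimes, states the result and develops the basic estimates. Section III derives the phase diagram and compares it with that of HVM. Section IV treats entropy, heat capacity and density dependence.

## II. TOTAL OCCUPANCY VARIANCE AND SHAPE RESONANCES

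### A. Definitions and main result

As in [1], the levels of a $d$-dimensional box are $\varepsilon/k_BT=\sum_j\alpha_j^2i_j^2$ with integers $i_j\ge1$. Here $\alpha_j=h/(\sqrt{8mk_BT}L_j)$, and the degeneracy is $\Lambda=\mu/k_BT$. Let $\alpha=\alpha_1$ be the smallest $\alpha_j$, and put

$$\gamma_j=\alpha_j^2/\alpha^2,\quad H=\alpha^{-2},\quad X=\Lambda/\alpha^2,\quad N=\sqrt X,\quad \ell=\ln\ln X .$$

In these units the levels are $E=\sum_j\gamma_ji_j^2$, the temperature is $H$ and the Fermi level is $X$. The TOV per spin state at Fermi level $x$ is

$$S(x)=\sum_{i_1,\dots,i_d}K\Big(\frac{E-x}{H}\Big),\qquad K(y)=\tfrac14\operatorname{sech}^2\frac y2 .\tag{1}$$

Replacing the sums by integrals over $(0,\infty)$ gives the continuum value $S_C(x)$. We study $\rho=S/S_C$, which is $\Sigma_D^2/\Sigma_C^2$ in [1].

All limits are taken along arbitrary sequences with $\Lambda\to\infty$ and $X\to\infty$. The shape may vary, subject to a fixed bound $\gamma_j\le\gamma_{\max}$. We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ when also $b\lesssim a$. For $x\asymp X$ we have $S_C(x)\asymp HX^{d/2-1}$.

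We sample $x>0$ with density $(2/X)e^{-2x/X}$ and write $\mathbb E$ for the average. The notation $\rho\simeq c$ means that $\rho-c\to0$ in probability. Equivalently, $\rho=c+o(1)$ on all but a vanishing fraction of $(0,bX)$, for each fixed $b$. The gas is **stationary** if $\rho\simeq1$.

The shape enters through the resonance parameter

$$Q=\min_{q\ge1,\;p_1,\dots,p_d}\Big(qH+X\max_j|q\gamma_j-p_j|\Big),\tag{2}$$

where $q$ and the $p_j$ are integers. For $d=2$, write $\gamma=\gamma_2$ and let $q$ and $p=p_2$ attain the minimum. They are coprime, and $q\le p\lesssim q$. Let $\omega(pq)$ count the distinct primes dividing $pq$. Let $L=L(1,\chi)$ be the Dirichlet $L$-value of the character $\chi=\big(\frac{-4pq}{\cdot}\big)$. Define

$$Q_*=Q\,2^{-\omega(pq)}L^{1-\ln2},\qquad \tau=\frac{\log_2Q_*-\ell}{\sqrt\ell}.\tag{3}$$

The divisor bound and Siegel's theorem [12] give $Q_*=Q^{1+o(1)}$ as $Q\to\infty$. Let $\Phi$ be the standard normal distribution function.

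**Theorem.**

(a) *For $d=1$, the gas is stationary if and only if $\alpha\sqrt\Lambda\to0$.*

(b) *For $d=2$ and $\alpha\to0$,*

$$\rho\simeq\Phi(\tau).\tag{4}$$

*A two-dimensional gas is stationary if and only if $\alpha\to0$ and $\tau\to+\infty$.*

(c) *For $d\ge3$, stationarity requires $Q\to\infty$. For bounded $\alpha$ this condition is also sufficient. In particular, a cube is stationary if and only if $\alpha\to0$.*

### B. Two necessary conditions

Put $\kappa(z)=\int K(y)e^{zy}dy=\pi z/\sin\pi z$ and $Z_1(z)=\sum_{m\ge1}e^{-zm^2}$. For $0<\operatorname{Re}s<1/H$,

$$\int_{\mathbb R}S(x)e^{-sx}dx=H\kappa(Hs)Z(s),\qquad Z(s)=\prod_jZ_1(\gamma_js).\tag{5}$$

Poisson summation gives

$$Z_1(z)=\frac12\sqrt{\frac\pi z}-\frac12+\sqrt{\frac\pi z}\sum_{k\ge1}e^{-\pi^2k^2/z}.\tag{6}$$

Keeping only the first term defines $Z_C$, and Eq. (5) then holds for $S_C$ and $Z_C$.

Let $S^\phi$ denote the sum (1) with $K$ replaced by $\phi$.

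**Lemma 1.** *If $\rho\simeq c$ with $c$ bounded, then $S^\phi/S_C\simeq c\int\phi$ for each fixed measurable $\phi$ with $|\phi(y)|\lesssim e^{-|y|/2}$.*

*Proof.* Translating $K$ shifts $x$ by $O(H)=o(X)$, so the claim holds for finite linear combinations of translates of $K$. The Fourier transform of $K$ has no zeros, so by Wiener's theorem these combinations are dense in $L^1$. The remainder $\psi$ of such an approximation satisfies

$$\mathbb E|S^\psi|\le\frac{2H}{X}Z(2/X)\int|\psi(y)|e^{2y/\Lambda}dy\lesssim HX^{d/2-1}\big(\|\psi\|_1+o(1)\big).$$

Since $\|\psi\|_1$ can be made arbitrarily small, the claim follows. ∎

**Lemma 2.** *Stationarity implies $HX^{d/2-1}\to\infty$ and $Q\to\infty$.*

*Proof.* Suppose that $HX^{d/2-1}$ is bounded on a subsequence. Apply Lemma 1 to the indicator of a sufficiently short interval. The integer $S^\phi(x)$ would then lie strictly between 0 and 1 for most $x\in[X,2X]$, which is impossible.

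Next, $Z(2/X)\le Z_C(2/X)$, so stationarity gives

$$\int|S-S_C|e^{-2x/X}dx\le2\int(S_C-S)_+e^{-2x/X}dx=o(HX^{d/2}).\tag{7}$$

Suppose that $Q$ is bounded on a subsequence, and take $s=2/X+2\pi iq$ with $q$ from Eq. (2). Then $|\kappa(Hs)|\asymp1$ and $Z_C(s)=O(1)$. Modulo $2\pi i$, each $\gamma_js$ has real part and modulus of order $1/X$. Equation (6) therefore gives $|Z(s)|\asymp X^{d/2}$. By Eq. (5), this contradicts Eq. (7). ∎

### C. Mean square of the oscillations

Let $d\ge2$, and define

$$V=\frac{\int(S-S_C)^2e^{-2x/X}dx}{\int S_C^2\,e^{-2x/X}dx}.$$

If $V\to0$, the gas is stationary. The estimates for $V$ below hold for all $\gamma_j\in[\frac12,2\gamma_{\max}]$.

Let $1/Y(t)$ be the length, in the maximum norm, of the shortest nonzero vector of the unimodular lattice

$$\{(k/N,\;N(kt-a)):k,a\in\mathbb Z\}.$$

Then $1\le Y\le N$. For $\sigma\asymp1/X$, expand the square below, fix the difference $k$ of the two indices, and apply Poisson summation to the other index. This gives

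$$\Big|\sum_{m\in\mathbb Z}e^{-(\sigma+2\pi it)m^2}\Big|^2\lesssim N\sum_{k,a}e^{-\sigma k^2/2-\pi^2(2kt-a)^2/2\sigma}\lesssim NY(t).\tag{8}$$

The last step holds because the lattice has $O(Yb^2)$ points in a disc of radius $b\ge1$.

Apply Plancherel's theorem to Eq. (5) on the line $s=1/X+2\pi it$. There $|\kappa(Hs)|^2\lesssim e^{-H|t|}$, and the denominator of $V$ is of order $H^2X^{d-1}$. For $|t|\le1/N$, the last two terms of Eq. (6) are $O(\sqrt N)$, so $|Z-Z_C|^2\lesssim N|s|^{1-d}$. For larger $|t|$ use Eq. (8) and $|Z_C|^2\lesssim|t|^{-d}$. The result is

$$V\lesssim\frac{\ln X}{\sqrt X}+N^{2-d}\int_{1/N}^\infty e^{-Ht}\prod_jY(\gamma_jt)\,dt.\tag{9}$$

For $R\ge2$, the inequality $Y(t)>R$ means that some reduced fraction $a/k$ satisfies

$$k<N/R,\qquad|t-a/k|<1/(kNR).\tag{10}$$

If $t\ge1/(2N)$, then necessarily $1\le a\le2kt$. Summing the lengths of these intervals gives

$$\big|\{t\in[1/N,T]:Y(\gamma_jt)>R\}\big|\lesssim T/R^2 .\tag{11}$$

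Denominators $k\le\theta N/R$ account for only $O(\theta T/R^2)$ of this measure. The bound $1\le2kt$ also shows that $Y(\gamma_jt)\lesssim Nt$ for $t\ge1/N$.

### D. Simultaneous resonance of two directions

In two dimensions, Eq. (11) alone loses a factor $\ln X$. The next lemma removes this loss away from rational shapes. It is an elementary counterpart, uniform in the shape, of the cusp estimates in [5,6]. Its use of polynomial sublevel sets follows the linearization idea of Dani and Margulis [13].

Let $Q_1$ be the value of (2) for $d=2$ and $H=1$.

**Lemma 3.** *For $R\ge2$ and $T\ge1$, the set of $t\in[1/N,T]$ with $Y(t)>R$ and $Y(\gamma t)>R$ has measure $O\big(T^2R^{-2}\min(R,Q_1)^{-1/10}\big)$.*

*Proof.* Put

$$M=\min(R,Q_1)^{1/5},\qquad A=N/R,\qquad\Delta=(1+\gamma)\sqrt M/X .$$

Then $A^2\Delta\lesssim M^{-9}$. By Eq. (11) we may assume that $M$ is large and that $T\le M$.

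Consider positive fractions with denominator at most $A$. They are at least $A^{-2}$ apart. Call such a fraction $t\le2T$ *matched* if $|y-\gamma t|\le\Delta$ for some such fraction $y$.

Apply Eq. (10) in both directions. Points for which either denominator is at most $A/\sqrt M$ have measure $O(TR^{-2}M^{-1/2})$. Every other point of the set lies within $\sqrt M/X$ of a matched fraction. It therefore suffices to show that there are $O(TA^2/M)$ matched fractions.

Suppose first that $A^2<M$. A match $t=a/k$, $y=a'/k'$ would give $Q_1\lesssim M^2$, on taking $q=ak'$ and $p=a'k$. Since $Q_1\ge M^5$, there are no matches.

Now let $A^2\ge M$. At most $A^2/M$ fractions lie in $(0,1/M]$. We claim that every matched $t_1>1/M$ is the centre of an interval $I$, of radius at most $2T$, containing $O(|I|A^2/M)$ matched fractions. The lemma follows from this claim, because a finite family of intervals has a subcover of overlap at most two.

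If $I_0=\{|t-t_1|\le M/A^2\}$ contains at most two matched fractions, take $I=I_0$. Otherwise choose three of them, $t_1,t_2,t_3$. Their partners $y_1,y_2,y_3$ are distinct. Let $D\le A^6$ be the product of the six denominators, and set

$$\begin{aligned}\beta(t,y)=D\big[&(t-t_1)(t_3-t_2)(y-y_2)(y_3-y_1)\\&-(t-t_2)(t_3-t_1)(y-y_1)(y_3-y_2)\big].\end{aligned}$$

This polynomial has the form $c_0+c_1t+c_2y+c_3ty$ with integer coefficients. It vanishes at the three points $(t_i,y_i)$, but not at $(t_1,y_2)$. Write

$$\beta(t,y)=P(t)+B(t)(y-\gamma t),\qquad P(t)=\beta(t,\gamma t),\quad B(t)=c_2+c_3t .$$

On $I_0$ we have $|B|\lesssim A^6(M/A^2)^3=M^3$, so $|P(t_i)|\lesssim M^3\Delta$. Lagrange interpolation then gives $|P|\lesssim M^5\Delta$ on $I_0$.

Let $I$ be the largest interval centred at $t_1$, of radius at most $2T$, on which $|P|\le\frac12A^{-2}$. It contains $I_0$. The leading coefficient of $P$ is $\gamma c_3$, so $|c_3|\lesssim(A|I|)^{-2}$. Hence $|B|\lesssim M^3$ on all of $I$.

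For any match $(t,y)$ with $t\in I$, it follows that $|\beta(t,y)|<A^{-2}$. This number is rational with denominator at most $A^2$, so it is zero. Consequently

$$|P(t)|\lesssim M^3\Delta\lesssim M^{-6}A^{-2}\quad\text{for every matched }t\in I.\tag{12}$$

If the radius of $I$ is less than $2T$, then $\max_I|P|=\frac12A^{-2}$. Since $P$ has degree at most two, Eq. (12) confines the matches to at most two intervals of total length $O(|I|M^{-3})$. As $|I|\ge2M/A^2$, this proves the claim.

If the radius equals $2T$, then $0\in I$. The integers $c_0=P(0)$ and $c_3$ are $O(A^{-2})$, so both vanish. Since $c_1t_1+c_2y_1=0$, the integers $c_1,c_2$ are nonzero and of opposite sign. For $q=|c_2|\lesssim M^3$ and $p=|c_1|$ we get

$$|q\gamma-p|=|P(t_1)|/t_1\lesssim M^4\Delta .$$

This gives $Q_1\lesssim M^{9/2}$, contradicting $Q_1\ge M^5$. ∎

## III. THE PHASE DIAGRAM: TRANSITION FROM STATIONARY TO OSCILLATORY BEHAVIOR

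### A. One dimension

The difference $|S-S_C|$ is at most the total variation of the summand, which is at most $1/2$. Also $S_C\asymp H/\sqrt X=1/(\alpha\sqrt\Lambda)$. Together with Lemma 2, this proves part (a).

### B. Three and more dimensions

By Eq. (11), for $b\ge1$ the integral of $Y(\gamma_jt)^d$ over the part of $[1/N,T]$ where $Y(\gamma_jt)\le b$ is $O(Tb^{d-2})$. Taking $b\asymp NT$ and using Hölder's inequality in Eq. (9), we obtain for every shape

$$V\lesssim\alpha^{2(d-1)}+X^{-1/2}\ln X.\tag{13}$$

This proves stationarity when $\alpha\to0$. Passing to subsequences, it remains to treat $H\asymp1$ with $Q\to\infty$.

Fix large $A$ and $T$, and use the same bound with $b=N/A$ and $b=N$. The points where some $Y(\gamma_jt)\le N/A$ contribute $O(A^{-1/3})$ to Eq. (9). The points $t>T$ contribute $O(e^{-HT/2})$.

At any remaining point, Eq. (10) gives $\gamma_jt=a_j/k_j+O(A/X)$ for every $j$, with $a_j,k_j$ positive and bounded in terms of $A$ and $T$. Dividing by the relation for $j=1$ puts each $\gamma_j$ within $O_{A,T}(1/X)$ of a fraction of bounded denominator. Then $Q$ would be bounded, so eventually no such point exists. Letting $A,T\to\infty$ gives $V\to0$. With Lemma 2, this proves part (c).

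The same decomposition gives the amplitude for a cube at fixed $\alpha$. The remaining points now form the intervals $|t-a/k|<A/(kX)$ with $k<A$. On each of them, splitting $Z_1$ into residue classes modulo $k$ gives

$$|Z(s)|^2=(\sigma_k/k)^d\,|Z_C(s-2\pi ia/k)|^2+o(X^d).$$

Here $k\sigma_k$ is the squared modulus of the quadratic Gauss sum. Thus $\sigma_k=1$ for odd $k$, $\sigma_k=0$ for $k\equiv2\pmod4$, and $\sigma_k=2$ for $4\mid k$. Integrating and letting $A,T\to\infty$ yields a thermally damped singular series,

$$V_d(\alpha):=\lim_{\Lambda\to\infty}V=2\sum_{\substack{a,k\ge1\\ \gcd(a,k)=1}}\Big(\frac{\sigma_k}{k}\Big)^d\left[\frac{2\pi^2a/(k\alpha^2)}{\sinh\big(2\pi^2a/(k\alpha^2)\big)}\right]^2 .\tag{14}$$

For $d=3$ and $\alpha\to0$, the sum over $k$ is a Riemann sum bounded by $O(\alpha^4/a^2)$. The mean of $\sigma_k^3\mathbf 1_{\gcd(a,k)=1}$ over $k$ is $\frac52\varphi(a)/a$ for odd $a$ and $\varphi(a)/a$ for even $a$, where $\varphi$ is Euler's function. Divided by $a^2$, these means sum to $16\zeta(2)/7\zeta(3)$. Since $\int_0^\infty y^3\sinh^{-2}y\,dy=\frac32\zeta(3)$,

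$$V_3(\alpha)\sim\frac{2\alpha^4}{7\pi^2}.\tag{15}$$

The relative amplitude in a cube therefore saturates at high degeneracy, at about $0.17\alpha^2$ for small $\alpha$.

### C. Nonresonant rectangles

Let $d=2$. By Lemma 2, part (b) follows once Eq. (4) is proved, so assume $H\to\infty$.

By Eq. (11), the integral of $Y(t)+Y(\gamma t)$ over a set $\mathcal E\subset[1/N,T]$ is $O(\sqrt{T|\mathcal E|})$. Take $\mathcal E$ to be the set where the smaller of the two values lies in $(R,2R]$. Lemma 3, applied with $\max(T,1)$, gives

$$\int_{\mathcal E}Y(t)Y(\gamma t)\,dt\lesssim\sqrt T(1+T)\min(R,Q_1)^{-1/20}.$$

The set where the smaller value is at most 2 contributes $O(T)$. Sum over dyadic $R\le N$, insert the result in Eq. (9), and use $Q\le HQ_1$. This gives

$$V\lesssim H^{-1/2}+\big(Q^{-1/20}+X^{-1/2}\big)\ln X.\tag{16}$$

If $Q>(\ln X)^{21}$, then $V\to0$ and $\tau\to+\infty$, so Eq. (4) holds.

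### D. Counting pairs of levels

For resonant rectangles we need a standard consequence of Weil's bound for Kloosterman sums [12]. We derive it to display the dependence on the modulus. Put $\eta=1/100$ and $\|f\|=\sup_y(1+|y|)^5(|f|+|\nabla f|)$. Below, $C$ denotes absolute constants.

**Lemma 4.** *There is a constant $b_1>0$ such that, for all $D\ge1$, all $g_0\in SL_2(\mathbb Z/D)$ and all $f\in C^1(\mathbb R^4)$ with $\|f\|<\infty$,*

$$\sum_{\substack{g\in SL_2(\mathbb Z)\\ g\equiv g_0\ (D)}}f(g/N)=\frac{b_1N^2}{|SL_2(\mathbb Z/D)|}\int f(y)\,\delta(\det y)\,d^4y+O\big(D^C\|f\|N^{2-\eta/2}\big).$$

*Proof.* Take first $g_0=1$, and write $g=\begin{pmatrix}a&b\\c&a'\end{pmatrix}$. By the divisor bound, matrices with $|c|<N^{1-\eta}$ or $\max(|a|,|a'|,|c|)>N^{1+\eta}$ contribute only to the error.

For fixed $c$ divisible by $D$, the conditions are $a\equiv1\pmod D$ and $aa'\equiv1\pmod{cD}$. Detect the first with additive characters. Weil's bound and the Erdős–Turán–Koksma inequality then show that a square of side $U\le|c|$ contains

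$$U^2\frac{\varphi(|c|)}{c^2D\varphi(D)}+O(D^C|c|^{2/3})$$

solutions $(a,a')$. On squares of side $U=N^{1-5\eta}$, the value $f(g/N)$ varies by $O(\|f\|N^{-3\eta})$.

Sum over the $O(N^{12\eta})$ squares. Then sum over $c$, using that $\sum_{c\le y,\,D\mid c}\varphi(c)/c$ is linear in $y$ up to $O(\ln2y)$. This gives the stated formula with some coefficient $b_D$ in place of $b_1/|SL_2(\mathbb Z/D)|$.

A general $g_0$ has a lift to $SL_2(\mathbb Z)$ with entries $O(D^C)$. Right multiplication by this lift preserves the integral, so $b_D$ is the same for every $g_0$. Summing over $g_0$ identifies it. ∎

### E. Resonant rectangles

It remains to prove Eq. (4) when $H\to\infty$ and $Q\le(\ln X)^{21}$. Write $\gamma=p/q+w/X$, so that $Q=q(H+|w|)$. The state $(m,n)$ has energy

$$E=\frac Fq+\frac{wn^2}{X},\qquad F=qm^2+pn^2 .$$

Also $S_C(x)=\bar S/(1+e^{-x/H})$, where $\bar S=\pi H/(4\sqrt\gamma)$.

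States with the same $F$ form a cluster of nearby levels. We shall show that a typical Fermi level misses the clusters whose $F$ has many prime factors, while the remaining states are evenly spread.

**Step 1: light and heavy states.** Let $\mathcal P$ be the set of primes $r$ with $e^{\ell^2}<r\le X^{1/\ell}$, and let $\nu(F)$ count those dividing $F$. A diagonal binary form of determinant $pq$ vanishes on the proportion

$$\theta_r=\frac{1+\chi(r)}{r}-\frac{\chi(r)}{r^2}$$

of all pairs modulo $r$. We have $\ln L=\sum_r\chi(r)/r+O(1)$. By the Siegel–Walfisz theorem [12], the primes above $X^{1/\ell}$ contribute $O(1)$ to this sum. Hence

$$\lambda:=\sum_{r\in\mathcal P}\theta_r=\ell+\ln L+O(\ln\ell),\tag{17}$$

and $\lambda\sim\ell$ by Siegel's theorem. Define

$$2^{\nu_0}=Q\,2^{-\omega(pq)}L,\qquad\nu_\pm=\nu_0\pm\ell^{1/3},\qquad G=e^{\ell^{1/4}}.$$

Equations (3) and (17) give $\Phi\big((\nu_\pm-\lambda)/\sqrt\lambda\big)=\Phi(\tau)+o(1)$.

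Among the states with $\gcd(m,p)\gcd(n,q)\le G$, call those with $\nu(F)\le\nu_-$ *light* and those with $\nu(F)>\nu_+$ *heavy*.

Let $\mathsf P$ be the probability on states proportional to $e^{-2E/X}$. For any set of states $\mathcal A$, termwise integration shows that its contribution to Eq. (1) satisfies

$$\mathbb E S_{\mathcal A}=(\mathsf P(\mathcal A)+o(1))\bar S.$$

The $\mathsf P$-mean of $\ln[\gcd(m,p)\gcd(n,q)]$ is at most $\sum_{r\mid pq}\ln r/(r-1)=O(\ln\ell)$. The gcd condition therefore fails with probability $o(1)$.

We now use the moment proof of the Erdős–Kac theorem [14]. A fixed moment of $\nu(F)$ involves $X^{o(1)}$ residue classes of $(m,n)$, each of which has its uniform probability up to $O(1/N)$. The centred moments thus agree, up to $o(1)$, with those of a sum of independent indicators with means $\theta_r$. So $(\nu(F)-\lambda)/\sqrt\lambda$ is asymptotically standard normal, and

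$$\mathbb ES_{\rm light}=(\Phi(\tau)+o(1))\bar S,\qquad\mathbb E(S-S_{\rm light}-S_{\rm heavy})=o(\bar S).\tag{18}$$

**Step 2: heavy states are missed.** Terms with $E>X\ell$ or $|E-x|>H\ell$ contribute $o(\bar S)$ on average. Any other term requires $|x-F/q|\le\ell Q/q$ and $F\le y$, where $y\asymp qX\ell$. We count the possible values of $F$.

Define a multiplicative function $f$ by $f(r)=1+\chi(r)$ and $f(r^j)=2$ for $r\in\mathcal P$ and $j\ge2$, with $f=1$ at all other prime powers. If $\chi(r)=-1$ and $r\mid F$, then $r^2\mid F$. Hence $f(F)=2^{\nu(F)}$.

For $\gcd(a,D)=1$ and $D\le\sqrt y$, Shiu's theorem [15] and Eq. (17) give

$$\sum_{\substack{k\le y\\k\equiv a\ (D)}}f(k)\lesssim\frac{y}{\varphi(D)\ln y}\exp\sum_{r\le y}\frac{f(r)}r\lesssim\frac{yL\,\ell^{C}}{\varphi(D)}.$$

Let $D_0$ be the product of the odd primes dividing $pq$. For a heavy state, $D_1=\gcd(F,D_0)$ is at most $G$. At each prime of $D=D_0/D_1$ the Legendre symbol of $F$ is prescribed. So $F$ lies in one of $\varphi(D)2^{-\omega(D)}$ reduced classes modulo $D$.

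Summing over $D_1$, the number of heavy values is $O(G^32^{-\nu_+-\omega(pq)}Ly)$. The probability that $x$ lies within $\ell Q/q$ of one of the corresponding points $F/q$ is $O(G^42^{\nu_0-\nu_+})=o(1)$. Thus

$$S_{\rm heavy}/\bar S\simeq0.\tag{19}$$

**Step 3: light pairs within a cluster.** Give each ordered pair of states the weight

$$W=\frac{2H}{X\bar S^2}\,e^{-(E+E')/X}J_\Lambda\Big(\frac{E-E'}H\Big),$$

where

$$J_\Lambda(y)=\int K(z+y/2)K(z-y/2)\cosh(2z/\Lambda)\,dz .$$

Write $W(\cdot)$ for the total weight of a set of pairs. Expanding the square shows that

$$W(\mathcal A\times\mathcal A)=\frac{2}{X\bar S^2}\int_{\mathbb R}S_{\mathcal A}^2e^{-2x/X}dx\ \ge\ \frac{\mathbb ES_{\mathcal A}^2}{\bar S^2}.\tag{20}$$

The kernel $J_\Lambda$ decreases as $\Lambda$ increases. It and its derivative are $O(e^{-|y|/2})$.

Identical pairs have total weight $O(1/H)$. For distinct states with $F=F'$, assume $m>m'$ and put

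$$a_1=m-m',\quad a_2=m+m',\quad a_3=n'-n,\quad a_4=n'+n .$$

Then $qa_1a_2=pa_3a_4$. Since $p$ and $q$ are coprime, there are factorizations $p=p'p''$, $q=q'q''$ and positive integers $u_i$ with

$$a_1=p'u_1u_3,\quad a_2=p''u_2u_4,\quad a_3=q'u_1u_4,\quad a_4=q''u_2u_3 .$$

Substitution in $4F=q(a_1^2+a_2^2)+p(a_3^2+a_4^2)$ gives

$$4F=(p'q'u_1^2+p''q''u_2^2)(p'q''u_3^2+p''q'u_4^2).\tag{21}$$

Both factors are forms of determinant $pq$. Moreover $\gcd(p',p'')$ divides $2m$ and $\gcd(q',q'')$ divides $2n$. Light states therefore use only $O(G^22^{\omega(pq)})$ factorizations.

Put $\Pi=u_1u_2u_3u_4$ and $\Pi_0=XH/Q$. Since $E+E'\ge q\Pi$ and $|E-E'|=|w|q\Pi/X$,

$$W\lesssim(XH)^{-1}e^{-(E+E')/2X}e^{-\Pi/2\Pi_0}.$$

There are $O(y\ln^32y)$ quadruples with $\Pi\le y$. The ranges $E+E'>X\ell^2$, $\Pi>\Pi_0\ell^2$ and $\Pi<Xe^{-\ell^2}$ therefore have total weight $o(1)$.

In the remaining range, each of $u_1u_3$, $u_2u_4$, $u_1u_4$, $u_2u_3$ equals $Ne^{O(\ell^2)}$. Cover this range by dyadic boxes. There are $O(\ell^6)$ boxes with a given shortest side $U$, each of volume at most $\Pi_0\ell^2$. In each box, one of the pairs $(u_1,u_2)$ and $(u_3,u_4)$ has both sides at least $X^{1/5}$.

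In a planar box with sides at least $U$, a squarefree product $D$ of primes of $\mathcal P$ divides a given factor of (21) with frequency $\prod_{r\mid D}\theta_r+O(D^2/U)$. Let $\mathcal S\subset\mathcal P$. By the upper-bound sieve [12, Ch. 6], that factor has no prime divisor in $\mathcal S$ with frequency $O\big(\prod_{r\in\mathcal S,\,r\le U}(1-\theta_r)\big)$.

Now $2^{-\nu(F)}$ is the probability that a uniformly random subset $\mathcal S\subset\mathcal P$ contains no divisor of $F$. Apply the sieve to both factors and average over $\mathcal S$. The mean of $2^{-\nu(F)}$ over a box is then

$$\lesssim\prod_{\substack{r\in\mathcal P\\r\le U}}\Big(1-\theta_r+\frac{\theta_r^2}2\Big)\prod_{\substack{r\in\mathcal P\\r>U}}\Big(1-\frac{\theta_r}2\Big)\lesssim e^{-\lambda}\frac{\ln X}{\ln2U},$$

where we used $\theta_r\le2/r$. By Eq. (17), the sum of this over dyadic $U$ is $O(\ell^C/L)$. Light states satisfy $1\le2^{\nu_--\nu(F)}$, and so

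$$W(\text{both light},\,F=F')\lesssim G^3\,\frac{2^{\nu_-+\omega(pq)}}{QL}+o(1)=G^32^{-\ell^{1/3}}+o(1)\to0.\tag{22}$$

**Step 4: pairs from different clusters.** Fix $h=F-F'\ne0$. Extend the four quantum numbers to both signs and divide by 16. The matrix

$$\begin{pmatrix}q(m-m')&-p(n-n')\\n+n'&m+m'\end{pmatrix}$$

then runs over the integer matrices of determinant $h$ that obey fixed congruences modulo $2pq$. Each is uniquely $gM_0$, where $g\in SL_2(\mathbb Z)$ and $M_0$ is one of at most $h^2$ Hermite normal forms, with entries at most $|h|$.

Apart from its prefactor, the weight is the following function of $y=(m,n,m',n')/N$:

$$e^{-y_1^2-\gamma y_2^2-y_3^2-\gamma y_4^2}\,J_\Lambda\Big(\frac{h/q+w(y_2^2-y_4^2)}{H}\Big).$$

As a function of $g/N$, it has norm $O\big((Q|h|)^Ce^{-|h|/4Q}\big)$.

Let $D$ be coprime to $2pqh$. Then $g\mapsto gM_0$ identifies $SL_2(\mathbb Z/D)$ with the solutions of $F-F'\equiv h$ modulo $D$. Let $\mathcal C$ be a set containing a proportion $\pi_{\mathcal C}$ of these solutions. Lemma 4 with modulus $2pqD$ and the Chinese remainder theorem give

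$$W(F-F'=h,\ \mathcal C)=\pi_{\mathcal C}W_h+O\big((DQ|h|)^Ce^{-|h|/4Q}X^{-\eta/4}\big).\tag{23}$$

The error absorbs the points with a zero coordinate, which the divisor bound limits to relative order $X^{-1/2+o(1)}$. It also absorbs the replacement of $\gamma$ by $p/q$ in the Gaussian factor and in $\bar S$. After that replacement, $W_h$ is a positive linear functional of $J_\Lambda$ which depends on $h,p,q,w,H$ but **not on $X$**.

This independence lets us bound $\sum_hW_h$ without computing it. Consider an auxiliary rectangle with the same $p,q,w,H$ and with

$$\tilde X=Q^{C_1},\qquad\tilde\gamma=p/q+w/\tilde X,$$

where $C_1$ is a large constant. Its resonance parameter is again $Q$. Indeed, a different fraction $\tilde p/\tilde q$ giving the value $\tilde Q$ in Eq. (2) satisfies $1\le|p\tilde q-\tilde pq|\le2Q\tilde Q/\tilde X$, so $\tilde Q>Q$.

Since $Q\ge H\to\infty$, Eq. (16) gives $V\to0$ for the auxiliary rectangle. By Eq. (20), its total pair weight is $1+o(1)$. Its degeneracy $\tilde X/H$ tends to infinity but is smaller than $\Lambda$, so its coefficients $W_h$ are at least as large as ours. Summing Eq. (23) with $D=1$ for that rectangle yields

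$$\sum_{h\ne0}W_h\le1+o(1).\tag{24}$$

**Step 5: independence of different clusters.** Return to the original rectangle. Pairs with $|h|>e^{\ell^2}$ have weight $o(1)$. For the other $h\neq0$, no prime $r\in\mathcal P$ divides $2pqh$.

The congruence $F-F'\equiv h\pmod r$ has $r^3-r$ solutions. Of these, $r^2\theta_r(r-\chi(r))$ have $r\mid F$, equally many have $r\mid F'$, and none have both. The corresponding probabilities are $\theta_r+O(r^{-2})$ and do not depend on $h$.

By Eq. (23), the fixed mixed moments of $\nu(F)-\lambda$ and $\nu(F')-\lambda$ equal, up to $o(1)$, the total weight times those of a model with independent primes. In that model the means of $\nu(F)$ and $\nu(F')$ are $\lambda+O(1)$, their variances are $\lambda+O(1)$, their covariance is $O(1)$, and higher cumulants are $O(\lambda)$. The normalized limit is a pair of independent standard normal variables. With Eq. (24), this gives

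$$W(\text{both light},\,F\ne F')\le\Phi(\tau)^2+o(1).\tag{25}$$

Equations (20), (22) and (25) give $\mathbb ES_{\rm light}^2\le(\Phi(\tau)^2+o(1))\bar S^2$. By Eq. (18) and Chebyshev's inequality, $S_{\rm light}/\bar S\simeq\Phi(\tau)$. Equations (18) and (19) dispose of all other states. This proves Eq. (4) and completes the proof of the Theorem. ∎

### F. Comparison with the half-vicinity diagram

Table I compares the two diagrams for isometric domains, for which $Q=H$.

**Table I.** Boundary of the stationary regime at high degeneracy.

| Domain | HVM [1] | Present result |
|---|---|---|
| Segment | $\alpha=\ln3/\sqrt\Lambda$ | Crossover at $\alpha\asymp\Lambda^{-1/2}$ |
| Square | $\alpha=\pi\ln3/(4\sqrt\Lambda)$ | Gaussian transition centred at $\alpha=(\ln\Lambda)^{-(\ln2)/2}$ |
| Cube | $\alpha=2\ln3/(3\sqrt\Lambda)$ | Crossover at $\alpha\asymp1$, with amplitude given by Eq. (14) |

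The scale $\alpha\sqrt\Lambda\asymp1$ keeps a meaning in every dimension, since it is where the shortest periodic orbit ceases to be exponentially damped [2]. For $d\ge2$, however, the ripples that appear there have vanishing relative size. Along $\alpha=\Lambda^{-1/4}$, for example, $\delta_{\tilde\varepsilon}\to\infty$ and yet every box with $d\ge2$ is stationary.

For rectangles at small $\alpha$, the oscillatory regime is a union of tongues. Up to a factor $(\ln X)^{o(1)}$, the tongue at $\gamma=p/q$ is

$$q+\Lambda|q\gamma-p|<\alpha^2(\ln X)^{\ln2}.\tag{26}$$

Deep inside a tongue, $\rho\simeq0$. For any fixed $\epsilon>0$, all rectangles are stationary once $\alpha^{-2}\ge(\ln X)^{\ln2+\epsilon}$. The square shows that the exponent $\ln2$ cannot be lowered.

## IV. CONSEQUENCES FOR THERMODYNAMIC QUANTITIES

### A. Entropy and heat capacity

With spin degeneracy $g_s$, the heat capacity at fixed mean particle number is

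$$C_V=g_sk_B\Big[S^{y^2K}-\big(S^{yK}\big)^2/S\Big].$$

The entropy is $g_sk_BS^\phi$, where $\phi=-f\ln f-(1-f)\ln(1-f)$ and $f=1/(e^y+1)$. We have $\int\phi=\int y^2K=\pi^2/3$ and $\int yK=0$. Let $C_V^0=\pi^2g_sk_BS_C/3$ be the Sommerfeld value.

Suppose that $\rho\simeq c$. By Lemma 1, the second term of $C_V$ is negligible when $c$ is bounded away from zero. When $c\to0$, the Cauchy–Schwarz inequality bounds it by the first term, which is then negligible. Hence

$$C_V/C_V^0\simeq c,\qquad\text{entropy}/C_V^0\simeq c.\tag{27}$$

Both quantities take their Sommerfeld value throughout the stationary regime. Across the edge of a tongue, both are reduced by the same factor $\Phi(\tau)$. For bounded $\tau$ the equality of entropy and heat capacity thus survives, although the continuum formula fails for each of them.

### B. Density dependence

Let $d=2$ and $\alpha\to0$. The mean particle number satisfies $d\mathcal N/dx=g_sS/H$, and Weyl's law gives $\int_X^{2X}S\,dx\sim X\bar S$. Sweeping $\mathcal N$ uniformly between $\mathcal N(X)$ and $\mathcal N(2X)$ therefore samples $x$ with density $(1+o(1))\rho(x)/X$.

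By Eq. (4), a fraction $\Phi(\tau)+o(1)$ of the densities has $\rho=\Phi(\tau)+o(1)$. The other densities correspond to a set of Fermi levels of length $o(X)$. The part of that set where $\rho$ is bounded carries vanishing weight, so $\rho$ diverges on the remaining fraction $1-\Phi(\tau)+o(1)$. A density sweep thus splits into a depleted background and high peaks, in proportions fixed by $\tau$.

## V. CONCLUSION

We have replaced the half-vicinity balance by necessary and sufficient conditions for stationarity. In two dimensions a single law, $\rho\simeq\Phi(\tau)$, covers rational, irrational and detuned shapes at all small $\alpha$. In a cube, stationarity at high degeneracy is decided by confinement alone.

The results are asymptotic. They concern almost all Fermi levels and bounded aspect ratios. The two-dimensional law involves $\ln\ln X$, so convergence to it is expected to be slow. For $d\ge3$ with $\alpha\to\infty$ we have proved only the necessary conditions of Lemma 2.
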